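\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\title{A short proof of the $\Pi_4$ lower bound for computable Scott sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A computable structure that is characterized by a $\Pi_2$ sentence of $\mc{L}_{\omega_1\omega}$ is also characterized by a computable $\Pi_4$ sentence. Alvir, Csima, and Harrison-Trainor used a priority construction to show that a computable $\Sigma_4$ sentence need not suffice. We give a short, self-contained proof of their theorem. The example is an explicitly defined graph, and the identity $\infty+1=\infty$ takes the place of the priority argument. Iterating the definition also gives a short proof of Harrison-Trainor's generalization to $\Pi_n$ and $\Sigma_{2n}$.
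\end{abstract}

\section{Introduction}

Let $\mc{A}$ be a countable structure. By a theorem of Scott \cite{Sco}, some sentence of the infinitary logic $\mc{L}_{\omega_1\omega}$ has the copies of $\mc{A}$ as its only countable models. Any sentence with this property is a \emph{Scott sentence} for $\mc{A}$. When $\mc{A}$ is computable one would like the sentence to be computable too, meaning that its conjunctions and disjunctions range over c.e.\ sets. This can cost extra quantifiers.

The cost is already visible for computable structures with a $\Pi_2$ Scott sentence. Alvir, Knight, and McCoy \cite{AKM} found one for which no $\Pi_2$ Scott sentence is computable. In the other direction, the back-and-forth relations always supply a computable $\Pi_4$ Scott sentence. The main theorem of \cite{ACH} is that this bound cannot be lowered.

\begin{theorem}[Alvir, Csima, and Harrison-Trainor \cite{ACH}]\label{thm:main}
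Some computable graph $\mc{A}$ has a $\Pi_2$ Scott sentence, although no computable $\Sigma_4$ sentence is a Scott sentence for $\mc{A}$.
\end{theorem}

The proof in \cite{ACH} diagonalizes against the computable $\Pi_3$ sentences by a priority construction in which requirements can be injured infinitely often. It then passes from $\Pi_3$ to $\Sigma_4$ using a theorem on Scott sentences with parameters. Harrison-Trainor \cite{HT} observed that a modification of the same argument makes the index set of $\mc{A}$ $\Pi^0_4$-complete. With his unfriendly jump inversions he lifted the theorem to $\Pi_n$ and $\Sigma_{2n}$, and Andrews, Gonzalez, and Zhu \cite{AGZ} extended it to all computable ordinals.

We prove Theorem \ref{thm:main} by writing the graph down. There are no requirements, no injury, and no approximations to the truth of sentences, and the level $\Sigma_4$ is reached directly. Only two textbook facts are used, each for $n\geq 1$:
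\begin{itemize}
\item[(A)] Some $\Pi^0_n$ subset of $\omega$ is not $\Sigma^0_n$.
\item[(B)] If $\varphi$ is a computable $\Sigma_n$ sentence and the structures $\mc{B}_i$ are uniformly computable, then $\{i:\mc{B}_i\models\varphi\}$ is $\Sigma^0_n$. (Count the quantifiers; see \cite[Chapter 7]{AK}.)
\end{itemize}

The framework comes from earlier work. Bouquet graphs and the discreteness criterion of Section \ref{sec:flowers} are standard \cite{Mon}. From \cite{ACH} we keep the plan of dividing a discrete family of flowers into sorts and adjoining a limit flower to a sort. The connection with $\Pi^0_4$-hardness of the index set is in \cite{HT}. To code the two outer quantifiers we ask whether every adjoined structure already occurs in the family, as Chen, Gonzalez, and Harrison-Trainor do in \cite[Section 2]{CGH}. What we add is the explicit family in Section \ref{sec:main}, which is discrete whether or not it contains its limit flowers.

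Sections \ref{sec:flowers} and \ref{sec:main} contain the whole proof. Section \ref{sec:more} gives a consequence and the extension to higher finite levels.

\section{A remark on bouquet graphs}\label{sec:flowers}

A \emph{flower} is a countable graph made of two or more cycles, its \emph{petals}, which share one vertex, its \emph{center}, and are otherwise disjoint. Several petals may have the same length. We identify isomorphic flowers, so a flower $F$ is determined by the numbers $F(k)\in\omega\cup\{\infty\}$ of its petals of each length $k\geq3$.

For a nonempty countable set $\mc{F}$ of flowers, let $\mc{G}(\mc{F})$ be the disjoint union of $\omega$ copies of each member of $\mc{F}$. The flowers are the connected components, so $\mc{G}(\mc{F})\cong\mc{G}(\mc{F}')$ if and only if $\mc{F}=\mc{F}'$.

If $\mc{F}=\{F_a:a\in\omega\}$, repetitions allowed, and the relation $t\leq F_a(k)$ is c.e., then $\mc{G}(\mc{F})$ has a computable copy, uniformly in an index for that relation. To build it, use the even numbers as centers $v_{a,b}$ for $a,b\in\omega$. Enumerate without repetition the tuples $(a,b,k,t)$ with $1\leq t\leq F_a(k)$, and for each one attach to $v_{a,b}$ a petal made of the next $k-1$ unused odd numbers.

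A \emph{lower bound} is a condition of the form ``there are at least $t$ petals of length $k$'', with $t$ finite. Call $\mc{F}$ \emph{discrete} if each $F\in\mc{F}$ is the only member of $\mc{F}$ satisfying some finite set of lower bounds. The next lemma is a variant of \cite[Lemma 8.17]{Mon}, and we prove it directly.

\begin{lemma}\label{lem:scott}
If $\mc{F}$ is discrete, then $\mc{G}(\mc{F})$ has a $\Pi_2$ Scott sentence.
\end{lemma}

\begin{proof}
Let $c(x)$ say that $x$ has at least three neighbors. Let $p_{k,t}(x)$ say that there are $t$ cycles of length $k$ through $x$ that are disjoint apart from $x$. For $F\in\mc{F}$, let $\delta_F(x)$ be the conjunction of $c(x)$ with finitely many $p_{k,t}(x)$ that single out $F$. All of these formulas are finitary existential. Hence the following statements, together with the graph axioms, form a $\Pi_2$ sentence, and it is true in $\mc{G}(\mc{F})$.
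\begin{enumerate}
\item Every vertex lies on a cycle through a vertex satisfying $c$, and no path joins two distinct vertices satisfying $c$.
\item $\forall x\,\big(c(x)\to\bigvee_{F\in\mc{F}}\delta_F(x)\big)$.
\item For all $F,k,t$: $\forall x\,(\delta_F(x)\to p_{k,t}(x))$ if $t\leq F(k)$, and $\forall x\,(\delta_F(x)\to\neg p_{k,t}(x))$ otherwise.
\item For all $F,t$: at least $t$ vertices satisfy $\delta_F$.
\end{enumerate}
Consider a component of a countable model. By (1), it has exactly one vertex $x$ of degree at least three, and it is covered by cycles through $x$. Its other vertices have degree two, so these cycles meet only in $x$ and contain all of its edges. Thus it is a flower. By (2) and (3) this flower is in $\mc{F}$, and by (3) and (4) every member of $\mc{F}$ occurs infinitely often.
\end{proof}

\section{A computable graph with a $\Pi_2$ Scott sentence but no computable $\Sigma_4$ Scott sentence}\label{sec:main}

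We first describe the idea. Take the unit vectors in $2^\omega$ and erase all coordinates from the $N$th on, where $N\leq\omega$. If $N=\omega$, we get a discrete set that omits the zero vector. If $N<\omega$, we get a set that contains the zero vector and is still discrete, because it is finite.

To make coordinates erasable, we store the bit $0$ as a pair of petal counts $(m,m+1)$ and the bit $1$ as $(m+1,m)$. For finite $m$, each value is recognized by a lower bound. For $m=\infty$, the two values coincide. So a $\Pi^0_2$ event can erase a coordinate, and the presence of the zero vector can code a $\Sigma^0_3$ fact. Asking for infinitely many zero vectors at once codes a $\Pi^0_4$ fact.

\begin{restated}
Some computable graph $\mc{A}$ has a $\Pi_2$ Scott sentence, although no computable $\Sigma_4$ sentence is a Scott sentence for $\mc{A}$.
\end{restated}

\begin{proof}
By (A), fix a $\Pi^0_4$ set $P$ that is not $\Sigma^0_4$. Choose a c.e.\ relation $R$ with
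\[ i\in P\iff\forall j\,\exists n\,\forall k\;R(\langle i,j\rangle,n,k), \]
and put
\[ m_e(n)=\sup\{t:(\exists n'\leq n)(\forall k<t)\;R(e,n',k)\}\in\omega\cup\{\infty\}. \]
The relation $t\leq m_e(n)$ is c.e., and $m_e(0)\leq m_e(1)\leq\cdots$. By the pigeonhole principle, $m_e(n)=\infty$ exactly when $\forall k\,R(e,n',k)$ holds for some $n'\leq n$. Therefore
\begin{equation}\label{eq:P}
i\in P\iff\forall j\,\exists n\;\;m_{\langle i,j\rangle}(n)=\infty.
\end{equation}

\medskip
\noindent\textit{Construction.}
Name the petal lengths $u_e=3e+3$, $\ell_r=3r+4$, and $\ell'_r=3r+5$. Let $Z_e$ be the flower with exactly the following petals:
\begin{itemize}
\item one of length $u_e$;
\item for every $r$, $m_e(r)$ of length $\ell_r$ and $m_e(r)+1$ of length $\ell'_r$.
\end{itemize}
Let $F_{e,n}$ be $Z_e$ with the numbers of petals of lengths $\ell_n$ and $\ell'_n$ exchanged. Set
\[ \mc{F}=\{F_{e,n}:e,n\in\omega\},\qquad \mc{A}=\mc{G}(\mc{F}),\qquad \mc{B}_i=\mc{G}\big(\mc{F}\cup\{Z_{\langle i,j\rangle}:j\in\omega\}\big). \]
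\noindent\textit{End construction.}
\medskip

By Section \ref{sec:flowers}, we may take $\mc{A}$ to be computable and the $\mc{B}_i$ to be uniformly computable. Since $m+1=m$ just when $m=\infty$, we have
\begin{equation}\label{eq:swap}
F_{e,n}=Z_e\iff m_e(n)=\infty.
\end{equation}

\begin{lemma}\label{lem:discrete}
$\mc{F}$ is discrete.
\end{lemma}

\begin{proof}
We single out $F_{e,n}$. Requiring a petal of length $u_e$ leaves only the flowers $F_{e,r}$ for $r\in\omega$.

If $m_e(n)$ is finite, also require at least $m_e(n)+1$ petals of length $\ell_n$. The flower $F_{e,n}$ has that many, while $F_{e,r}$ has only $m_e(n)$ when $r\neq n$.

If $m_e(n)=\infty$, then $F_{e,n}=Z_e$. As $m_e$ is nondecreasing, there are only finitely many $r$ with $m_e(r)<\infty$. For each of them, require at least $m_e(r)+1$ petals of length $\ell'_r$. This holds of $Z_e$ and fails of $F_{e,r}$. Every remaining $F_{e,r}$ equals $Z_e$ by \eqref{eq:swap}.
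\end{proof}

\begin{lemma}\label{lem:reduction}
$\mc{B}_i\cong\mc{A}$ if and only if $i\in P$.
\end{lemma}

\begin{proof}
We have $\mc{B}_i\cong\mc{A}$ if and only if $Z_{\langle i,j\rangle}\in\mc{F}$ for all $j$. Because of its petal of length $u_e$, the flower $Z_e$ is in $\mc{F}$ if and only if $Z_e=F_{e,n}$ for some $n$. Now apply \eqref{eq:swap} and \eqref{eq:P}.
\end{proof}

Lemmas \ref{lem:scott} and \ref{lem:discrete} give $\mc{A}$ a $\Pi_2$ Scott sentence. If $\varphi$ were a computable $\Sigma_4$ Scott sentence for $\mc{A}$, then Lemma \ref{lem:reduction} would give $P=\{i:\mc{B}_i\models\varphi\}$. By (B) this set is $\Sigma^0_4$, contrary to the choice of $P$.
\end{proof}

\section{Consequences and further remarks}\label{sec:more}

\subsection{Pseudo-Scott sentences}

The proof tested $\varphi$ only on the computable graphs $\mc{B}_i$. It therefore gives the following strengthening, which also follows for Harrison-Trainor's example from his index set result \cite{HT}.

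\begin{corollary}
No computable $\Sigma_4$ sentence characterizes $\mc{A}$ even among computable graphs.
\end{corollary}

\subsection{Higher levels}

The counts $m$ and $m+1$ agree if a $\Pi^0_2$ fact holds, and otherwise are separated by a $\Sigma_1$ sentence. From them we built $\mc{A}$ and $\mc{B}_i$, which agree if a $\Pi^0_4$ fact holds, and otherwise are separated by a $\Sigma_2$ sentence. Repeating this step proves the following theorem.

\begin{theorem}[Harrison-Trainor \cite{HT}]\label{thm:all}
For every $d\geq2$, some computable structure has a $\Pi_d$ Scott sentence and has no computable $\Sigma_{2d}$ Scott sentence.
\end{theorem}

We now work in computable relational languages, and again identify isomorphic members of a family. For a nonempty countable family $\mc{F}$ of countable structures, let $\mc{E}(\mc{F})$ be the disjoint union of $\omega$ copies of each member, with a new equivalence relation $E$ whose classes are the copies. A sentence \emph{isolates} $F$ in $\mc{F}$ if $F$ is the only member of $\mc{F}$ satisfying it.

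\begin{lemma}\label{lem:scott2}
Let $d\geq1$. If each $F\in\mc{F}$ has a $\Pi_{d+1}$ Scott sentence $\sigma_F$ and is isolated in $\mc{F}$ by a $\Sigma_d$ sentence $\delta_F$, then $\mc{E}(\mc{F})$ has a $\Pi_{d+1}$ Scott sentence.
\end{lemma}

\begin{proof}
Write $\varphi^x$ for $\varphi$ relativized to the $E$-class of $x$. The Scott sentence says that $E$ is an equivalence relation, that the other relations hold only within classes, and that $\forall x\bigvee_F\delta_F^x$. It also says, for all $F$ and $t$, that $\forall x\,(\delta_F^x\to\sigma_F^x)$ and that $t$ pairwise inequivalent elements $x$ satisfy $\delta_F^x$.
\end{proof}

Theorem \ref{thm:all} follows from (A), (B), and the next proposition. Pairs of structures with similar properties are built in \cite{CGH} and \cite{HT}, and the outline of the induction is that of \cite[Section 2]{CGH}. The exchange from Section \ref{sec:main} is what keeps the Scott sentences simple.

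\begin{proposition}
Let $d\geq1$ and let $P$ be $\Pi^0_{2d}$. There are uniformly computable structures $\mc{A}_i,\mc{B}_i$ with domain $\omega$, each with a $\Pi_{d+1}$ Scott sentence, such that:
\begin{enumerate}
\item if $i\in P$, then $\mc{A}_i\cong\mc{B}_i$;
\item if $i\notin P$, then some $\Sigma_d$ sentence $\psi_i$ is true in $\mc{B}_i$ and false in $\mc{A}_i$;
\item if $d\geq2$, then $\mc{A}_i$ does not depend on $i$ and has a $\Pi_d$ Scott sentence.
\end{enumerate}
\end{proposition}

\begin{proof}
For $d=1$, write $i\in P\iff\forall k\,R(i,k)$ with $R$ c.e., and let $m(i)=\sup\{t:(\forall k<t)\,R(i,k)\}$. Let $\mc{A}_i$ and $\mc{B}_i$ have a single coinfinite unary predicate, of size $m(i)$ and $m(i)+1$ respectively. These structures have uniformly computable copies and $\Pi_2$ Scott sentences. For $i\notin P$, let $\psi_i$ say that the predicate has more than $m(i)$ elements.

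Now assume the proposition for $d$, and let $P$ be $\Pi^0_{2d+2}$. Write
\[ i\in P\iff\forall j\,\exists n\;\;\langle\langle i,j\rangle,n\rangle\in Q \]
with $Q$ a $\Pi^0_{2d}$ set. Inserting a bounded quantifier as before, we may assume that each $N_e=\{r:\langle e,r\rangle\notin Q\}$ is an initial segment of $\omega$. Let $\mc{A}_{e,r}$, $\mc{B}_{e,r}$, and $\psi_{e,r}$ be given by the proposition for $Q$.

Take new unary predicates $L_r$, $L'_r$, and $U_e$. Let $Z_e$ be the disjoint union, over all $r$, of a copy of $\mc{A}_{e,r}$ named by $L_r$ and a copy of $\mc{B}_{e,r}$ named by $L'_r$. In $Z_e$, let $U_e$ hold everywhere and the other $U_{e'}$ nowhere. Let $F_{e,n}$ be $Z_e$ with $L_n$ and $L'_n$ exchanged. Each of these structures has a $\Pi_{d+1}$ Scott sentence: a $\Pi_2$ sentence describes the $U_{e'}$ and the division into unrelated parts, and we conjoin the relativized Scott sentences of the parts.

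In the family of all the $F_{e,n}$ and all the $Z_e$, we have the following.
\begin{itemize}
\item If $n\in N_e$, then $F_{e,n}\not\cong Z_e$, and $F_{e,n}$ is isolated by the $\Sigma_d$ sentence ``$U_e$ is nonempty and $\psi_{e,n}$ holds in $L_n$''.
\item If $n\notin N_e$, then $F_{e,n}\cong Z_e$ and $N_e$ is finite. So $F_{e,n}$ is isolated by the $\Sigma_d$ sentence ``$U_e$ is nonempty and $\psi_{e,r}$ holds in $L'_r$ for each $r\in N_e$''.
\item In all cases, $Z_e$ is isolated by ``$U_e$ holds everywhere and $\psi_{e,r}$ fails in $L_r$ for each $r\in N_e$''. This sentence is $\Pi_d$, hence $\Sigma_{d+1}$.
\end{itemize}
With $\mc{F}=\{F_{e,n}:e,n\in\omega\}$, form the uniformly computable structures
\[ \mc{A}^*=\mc{E}(\mc{F}),\qquad \mc{B}^*_i=\mc{E}\big(\mc{F}\cup\{Z_{\langle i,j\rangle}:j\in\omega\}\big). \]
Lemma \ref{lem:scott2} at level $d$ gives $\mc{A}^*$ a $\Pi_{d+1}$ Scott sentence $\sigma$, and at level $d+1$ it gives each $\mc{B}^*_i$ a $\Pi_{d+2}$ Scott sentence. Since $Z_e\in\mc{F}$ exactly when $N_e\neq\omega$, we have $\mc{B}^*_i\cong\mc{A}^*$ exactly when $i\in P$. For $i\notin P$, the $\Sigma_{d+1}$ sentence $\neg\sigma$ is true in $\mc{B}^*_i$ and false in $\mc{A}^*$. This proves the proposition for $d+1$.
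\end{proof}

\end{document}
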